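\documentclass[11pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\br}{\mathbb R}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\lelog}{\preccurlyeq}

\title{Two-Sample Smooth Tests That Compete with Every Rank Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how many observations are lost by not knowing the
alternative in the two-sample problem. For a pair of distributions, let $n_*$
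be the sample size needed by the best rank test designed with full knowledge of
the pair. We construct one distribution-free test, a maximum of localized
Neyman-type statistics, that detects every pair of continuous univariate
distributions from $n_*^{5/4}$ observations, up to logarithmic factors, and we
prove that no test has a smaller exponent. No smoothness, shape or sparsity is
assumed. The exponent of the Kolmogorov--Smirnov test is at least $5/2$. For
coordinatewise ranks in dimension $p\ge2$, the optimal exponent is
$\min\{(3p+4)/4,(2p+4)/3\}$. For categorical data it is $7/6$, which closes the
gap between $7/6$ and $3/2$ left by Acharya et al.\ (2012).
\end{abstract}

\noindent{\bf Keywords}: Neyman's smooth test; Rank tests; Competitive
optimality; Closeness testing; Two-sample problem

\section{Introduction}

Consider two independent samples from unknown distributions $F$ and $G$, and
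the problem of testing
\begin{equation}
H_0:F=G\quad\text{versus}\quad H_1:F\ne G .
\end{equation}
One rarely knows how $F$ and $G$ might differ, and so one wants a single test
that is powerful whatever the difference. We judge such a test by comparing it,
pair by pair, with an oracle. The oracle knows $F$ and $G$ but must respect the
symmetry of the problem; on the line, it must use a rank test. Let $n_*(F,G)$
be the sample size it needs. A test has \emph{exponent} $\gamma$ if, for every
pair, it needs at most $n_*^\gamma$ observations up to logarithmic factors. We
find the smallest possible exponent in three basic settings.

\begin{center}
\begin{tabular}{lll}
\toprule
Data & The oracle uses & Optimal exponent\\
\midrule
continuous, $p=1$ & ranks & $5/4$\\
continuous, $p\ge2$ & coordinatewise ranks & $\min\{(3p+4)/4,\,(2p+4)/3\}$\\
categorical & the pattern of ties & $7/6$\\
\bottomrule
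\end{tabular}
\end{center}

\subsection{Univariate case: $p=1$}

The Kolmogorov--Smirnov (KS) and Cram\'er--von Mises tests have little power
against local features and high frequencies \citep{Fan}. The smooth test of
\citet{Neyman} is the usual remedy. Two-sample versions were given by
\citet{JL}, \citet{BGX} and \citet{ZZZ}. The last paper, our starting point,
takes the largest of the first $d$ components and lets $d$ grow with the sample
size. It observes that the best $d$ depends on the unknown alternative. This
raises the question of what an optimal omnibus test would be.

Existing answers fix a class of alternatives, usually by smoothness, and
minimize the worst-case error over it; see \citet{IS}, \citet{BT},
\citet{Rohde} and \citet{Schrab}, and \citet{JP} for more general classes in the
Gaussian sequence model. Such results do not cover pairs outside the class.
Without a class the known results are mostly negative: every test concentrates
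its local power on a few directions \citep{Janssen}. Indeed, if the oracle may
use the likelihood ratio of the raw data, no test has a finite exponent
(Lemma~\ref{lem:signs} with $J\to\infty$).

The picture changes because $F$ is unspecified. A statistician who knows the
ratio density, that is, the density of $F(Y)$ for $Y\sim G$, but does not know
$F$, can do no better than a rank test (Remark~\ref{rem:ramsey}). The most
powerful rank test was identified by \citet{Hoeffding}. We show that whatever
it detects leaves a trace in a quadratic statistic computed on some window of
the pooled sample at some resolution. A scan over windows and resolutions
therefore has exponent $5/4$, and this cannot be improved.

The closest earlier work we know is \citet{DKN}. They analyze a runs statistic
for alternatives that differ on a union of $k$ intervals, and they reduce
arbitrary tests to rank tests by Ramsey's theorem. Their bounds are worst-case
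over that class. We are not aware of an earlier sharp comparison with the most
powerful rank test that holds for every pair.

\subsection{Multivariate case: $p\ge2$}

Here the oracle is invariant under increasing transformations of each
coordinate, the symmetry also exploited by \citet{DKL}. On the line, the pooled
ranks carry no information until the sample labels are attached, and they locate
a typical observation only to within $n^{-1/2}$. For $p\ge2$, the dependence
between coordinates can serve as a ruler that locates observations to within
about $n^{-1}$. The exponent jumps from $5/4$ at $p=1$ to $5/2$ at $p=2$.

\subsection{Categorical case}

Comparison with an invariant oracle was introduced by \citet{A11} for
distributions on a countable set, where the oracle may not use the names of the
categories. \citet{A12} constructed a test with exponent $3/2$ and proved that
no exponent below $7/6$ is possible. To our knowledge this gap has remained
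open. We show that $7/6$ is attained.

\subsection{Organization of the paper}

Sections~\ref{sec:uni} and~\ref{sec:multi} describe the tests.
Section~\ref{sec:theory} states the results, and Section~\ref{sec:ex} compares
them with two existing tests. After a discussion in Section~\ref{sec:disc}, the
theorems are proved in Section~\ref{sec:proofs} and the lemmas in
Section~\ref{sec:lemmas}.

\medskip\noindent{\sc Notation.}
Fix $\alpha\in(0,1/4]$. Positive constants $c,C$ depend at most on $\alpha$ and
$p$ and may change between occurrences. Our tests use sample size $N$, and
$\ell=\log N$. We write $a\lelog b$ if $a\le C\ell^Cb$. The Euclidean norm is
$|\cdot|_2$ and the norm of $L^2(\br)$ is $\|\cdot\|$. We set $0/0=0$ and
$0^0=1$.

A \emph{sample of size $n$} consists of independent Poisson$(n/2)$ numbers of
observations from $F$ and from $G$. Such a sample splits at random into
independent samples of prescribed sizes. Fixed equal sample sizes give the same
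exponents: either scheme can be simulated from the other with a constant factor
more observations and a small probability of failure, and a majority vote
restores the error rates.

\section{Testing equality of two univariate distributions}\label{sec:uni}

\subsection{Oracle procedure}

The following definitions serve all three settings. Put
\[
H=\frac{F+G}2,\qquad r=\frac{d(G-F)}{d(G+F)}\in[-1,1].
\]
Give the label $-1$ to observations from $F$ and $+1$ to those from $G$. In a
sample of size $n$, the pooled observations $Z_1,\dots,Z_\nu$ form a Poisson
process with intensity $nH$. Given these points, the labels $L_i$ are
independent with means $r(Z_i)$. Under $H_0$ they are fair signs.

List the observations in random order and let $\Pi$ be their \emph{pattern}.
For distributions on $\br^p$, always assumed to have continuous marginals,
$\Pi$ records the ranks in each coordinate. For distributions on a countable
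set, it records which observations are equal. An \emph{invariant test} is a
possibly randomized function of $\Pi$ and the labels.

The \emph{oracle sample size} $n_*=n_*(F,G)$ is the least integer $n\ge3$ for
which some invariant test has level $1/4$ under all of $H_0$ and power at least
$3/4$ at $(F,G)$. This test may depend on $F$ and $G$ in any way.

\subsection{Data-driven procedure}

For $p=1$, take a sample of size $N$ and write $L_1,\dots,L_\nu$ for the labels
in increasing order of the observations. For a window $1\le a<b\le\nu$ of
length $v=b-a+1$ and a resolution $\lambda\ge1$, let $q=1-1/\lambda$ and
\[
T(a,b,\lambda)=\sum_{a\le i<j\le b}L_iL_j\,q^{\,j-i-1}.
\]
This is a smooth statistic in Neyman's sense, because
\[
v+2qT(a,b,\lambda)=\frac1{2\pi}\int_{-\pi}^{\pi}
\Big|\sum_{j=a}^bL_je^{\mathrm{i}j\omega}\Big|^2
\frac{1-q^2}{1-2q\cos\omega+q^2}\,d\omega .
\]
It sums squared trigonometric components of the window, with a soft truncation
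at about $v/\lambda$ components. For $\lambda=1$ it is equivalent to the runs
statistic of \citet{WW} on that window. Our test statistic is
\[
\hat\Psi=\max_{a<b}\ \max_{\lambda\in\{1,2,4,\dots\},\ \lambda\le N}\
\frac{T(a,b,\lambda)}{\sqrt{v\lambda}+\lambda},
\]
with $\hat\Psi=0$ if $\nu<2$. Its null distribution depends only on $N$ and can
be simulated. With $c_\alpha$ its $(1-\alpha)$-quantile, the test is
$\Phi^{\rm S}_\alpha=I\{\hat\Psi>c_\alpha\}$. There is no truncation parameter
to choose.

\section{Testing equality of two multivariate or categorical distributions}
\label{sec:multi}

\subsection{Test statistics}

Split the sample of size $N$ into a small pilot sample and a main sample. We
assume that $N$ is large enough for the main sample to have size at least
$N/2$. The pilot determines disjoint classes $S_z$ and, on each class, a score
vector $\psi$ with $|\psi|_2\le1$. If $N_z$ observations of the main sample
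fall in $S_z$, we compute from the main sample
\begin{equation}\label{eq:T}
T=\sum_z\frac1{N_z}\sum_{i\ne j:\ Z_i,Z_j\in S_z}
L_iL_j\,\psi(Z_i)^\intercal\psi(Z_j).
\end{equation}
Each summand is Neyman's statistic within one class, without its diagonal. For
$\psi\equiv1$ this is the statistic of \citet{CDVV}, a variant of that of
\citet{A12}.

\medskip\noindent{\sc Multivariate data.}
Let $\gamma_p=\min\{(3p+4)/4,(2p+4)/3\}$. The pilot has size $n=N^{1/\gamma_p}$.
Draw the $p$ coordinate hyperplanes through every pilot observation. The classes
are the cells of this grid, and $\psi\equiv1$.

\medskip\noindent{\sc Categorical data.}
The pilot has size $2n$, where $n=N^{6/7}$. Let $W_a=(W_a^-,W_a^+)$ be the two
pilot counts of category $a$, and let $|W_a|$ be their sum. Partition the
nonnegative integers into intervals, where the interval starting at $x$ has
$\max\{1,\lfloor\sqrt x/\ell^2\rfloor\}$ elements. A \emph{bin} $z$ is a product
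of two such intervals. Select each category independently with probability
$1/3$. The class $S_z$ consists of the selected categories with $W_a\in z$.

Let $b(\cdot\mid W)$ be the product of the binomial laws with parameters
$(W^-,1/2)$ and $(W^+,1/2)$. Put
\[
\beta_z(w)=\min_{W\in z}b(w\mid W),\qquad
\mathcal W_z=\Big\{w:0<\max_{W\in z}b(w\mid W)\le2\beta_z(w)\Big\}.
\]
The score vector of $a\in S_z$ is
$\psi(a)=\big(b(w\mid W_a)/\sqrt{2\beta_z(w)}\big)_{w\in\mathcal W_z}$. It
satisfies $|\psi(a)|_2^2\le\sum_wb(w\mid W_a)=1$.

\subsection{Critical values}

Let $\hat J$ be the number of classes with $N_z\ge2$. Under $H_0$, given the
pilot, the classes and the pooled observations, $T$ has mean zero and variance
at most $2\hat J$. Hence $T>(4\hat J/\alpha)^{1/2}$ has null probability at most
$\alpha/2$. The multivariate test $\Phi^{\rm M}_\alpha$ rejects on this event.

The categorical test $\Phi^{\rm C}_\alpha$ rejects on this event, and also if
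\begin{equation}\label{eq:imb}
(W_a^+-W_a^-)^2>2|W_a|\log(8N/\alpha)\quad\text{for some }a .
\end{equation}
By Hoeffding's inequality, \eqref{eq:imb} has null probability at most
$\alpha/4$. Thus all three tests have level $\alpha$ in finite samples.

\section{Theoretical properties}\label{sec:theory}

In each theorem, part (i) holds for every pair $F\ne G$ in the stated setting.
Part (ii) applies to all tests, invariant or not.

\subsection{Optimality of $\Phi^{\rm S}_\alpha$}

\begin{theorem}\label{thm:uni}
Consider continuous distributions on $\br$.
\begin{itemize}
\item[(i)] $\Phi^{\rm S}_\alpha$ has power at least $1-\alpha$ whenever
$N\ge Cn_*^{5/4}\log^Cn_*$.
\item[(ii)] Let $n\ge C$. If a level $\alpha$ test with sample size $N$ has power
at least $1-\alpha$ against every pair with $n_*\le n$, then $N\ge cn^{5/4}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:ramsey}
Restricting the oracle to ranks amounts to leaving $F$ unspecified. Suppose an
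arbitrary test with sample size $n$ has level $1/4$ and power $3/4$ against all
pairs with the same ratio density as $(F,G)$. Then $n_*(F,G)\le Cn$, by the
following version of the argument of \citet{DKN}.

Take $H$ uniform and fix a small $\delta>0$. Split $[0,1]$ into $k$ equal cells.
For large $k$, up to $\delta$ in total variation, $r$ may be replaced by its cell
averages and no two observations share a cell. For integers $m_1<\dots<m_k$, map
the $j$th cell increasingly and affinely onto $[m_j,m_j+1)$. This preserves the
ratio density. The conditional rejection probability is now a function of the
set of occupied integers and the sequence of labels. By Ramsey's theorem, applied
to sets of each size up to $k$, the $m_j$ can be chosen so that this function
depends, within $\delta$, on the labels alone. We obtain a rank test with errors
at most $1/4+O(\delta)$, and a majority vote completes the argument.
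\end{remark}

\subsection{Optimality of $\Phi^{\rm M}_\alpha$ and $\Phi^{\rm C}_\alpha$}

\begin{theorem}\label{thm:multi}
Consider distributions on $\br^p$, $p\ge2$, with continuous marginals.
\begin{itemize}
\item[(i)] $\Phi^{\rm M}_\alpha$ has power at least $1-\alpha$ whenever
$N\ge Cn_*^{\gamma_p}\log^Cn_*$.
\item[(ii)] Let $n\ge C$. If a level $\alpha$ test with sample size $N$ has power
at least $1-\alpha$ against every pair with $n_*\le n$, then
$N\ge cn^{\gamma_p}/\log^Cn$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:cat}
Consider distributions on a countably infinite set.
\begin{itemize}
\item[(i)] $\Phi^{\rm C}_\alpha$ has power at least $1-\alpha$ whenever
$N\ge Cn_*^{7/6}\log^Cn_*$.
\item[(ii)] Let $n\ge C$. If a level $\alpha$ test with sample size $N$ has power
at least $1-\alpha$ against every pair with $n_*\le n$, then
$N\ge cn^{7/6}/\log^{1/6}n$.
\end{itemize}
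\end{theorem}

The lower exponent $7/6$ is due to \citet{A12}. We include a short proof in the
present formulation.

\section{Examples}\label{sec:ex}

Both examples bound $n_*$ through Proposition~\ref{prop:power}, whose notation
they use.

\begin{example}[High frequency]
Let $H$ be uniform, and let $r$ alternate between $1$ and $-1$ on $2k$ equal
intervals. At sample size $n\le k$, the rescaled function $f$ has half-period
$t=n/(2k)$. For $\lambda=1$ and $I=[0,n]$ we have $|V|\le t$. Hence $V'=V-f$ has
constant sign and modulus at least $1/2$ on each half-period, and
$\|V\|^2\ge cn^3/k^2$. It follows that $n_*\le Ck^{4/5}\log k$.

On the other hand, $\sup|F-G|=1/k$. Generate both samples from uniform variables
by the quantile transformation. The normalized KS statistic then differs from
its value on the uniform variables by $O_P\{\sqrt N(1/k+\ell/N)\}$. Its power
tends to $\alpha$ if $N\to\infty$ and $N=o(k^2)$. The exponent of the KS test is
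therefore at least $5/2$.
\end{example}

\begin{example}[Local feature]
Let $F$ be uniform on $[0,1]$, and obtain $G$ by translating the mass of
$(\delta,2\delta]$ to $(0,\delta]$. Then $r=-1$ on an interval of $H$-mass
$\delta/2$. Using this interval and $\lambda=1$ gives
$n_*\le C\delta^{-1}\log^2(1/\delta)$.

The translation moves $O_P(N\delta)$ observations, so it changes the maximal
cosine statistic of \citet{ZZZ} by $O_P(\delta\sqrt N)$. For every $d$ covered by
their Gaussian approximation, anti-concentration of Gaussian maxima shows that
the power tends to $\alpha$ if $N\to\infty$ and $N\delta^2\ell\to0$. The exponent
of that test is at least $2$.
\end{example}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:uni} gives an assumption-free sense in which smooth tests are
the right omnibus tests, provided that they are localized and scanned over
resolutions. Ignorance of the alternative then costs a factor $n_*^{1/4}$. This
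is the square root of the number of intervals, about $\sqrt{n_*}$, that ranks can
tell apart. In the categorical case, counts can tell apart about $n_*^{1/3}$
groups of categories, and the cost is again the square root.

We have not optimized the logarithmic factors, and we make no claim about
performance in small samples. The multivariate constants depend on $p$. The
exponents for very unequal sample sizes remain to be found.

\section{Proof of the main results}\label{sec:proofs}

For part (i) of each theorem, with exponent $\gamma$, it suffices to prove the
power bound for large $N$ under the condition $n_*\le N^{1/\gamma}\ell^{-C}$.
Constants hidden in $\lelog$ do not depend on the exponents $C_1,C_2$ chosen
below.

Let $K(n)$ be the Kullback--Leibler divergence between the laws of the pattern
and labels under $(F,G)$ and under $(H,H)$, at sample size $n$. The pattern has
the same law in both cases. Thus $K(n)$ is the expected divergence of the labels,
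given the pattern, from fair signs. We use four lemmas repeatedly.

\begin{lemma}\label{lem:info}
Add an independent unlabelled point $Z_0\sim H$ to a sample of size $n$. Let
$\pi$ be the conditional mean of $r(Z_0)$ given the pattern of all the points and
the labels of the others. Then
\[
(n/n_*-1)/2\le K(n)\le nE\pi^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:oracle}
Suppose that at an integer sample size $n\ge3$ there are weights $\rho_i$,
depending only on the pattern, such that
$\sum_i\rho_ir(Z_i)\ge6(\sum_i\rho_i^2)^{1/2}>0$ with probability at least $7/8$.
Then $n_*\le n$.
\end{lemma}

\begin{lemma}\label{lem:signs}
Let $J$ be even, let $0<a\le1/2$, and let $A_1,\dots,A_J$ partition the sample
space with $1/2\le JH(A_j)\le2$. For signs with $\sigma_{2i}=-\sigma_{2i-1}$, put
$r_\sigma=\sigma_ja/\{JH(A_j)\}$ on $A_j$. A level $\alpha$ test with power
$1-\alpha$ against all pairs $((1-r_\sigma)H,(1+r_\sigma)H)$ needs
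$N\ge c\sqrt J/a^2$.
\end{lemma}

\begin{lemma}\label{lem:chi}
Fix $k$ classes and their scores in \eqref{eq:T}, and put
\[
\Delta_z=\frac{\big|\int_{S_z}r\psi\,dH\big|_2^2}{H(S_z)}\le H(S_z),\qquad
\tau=\sum_z\min\{1,NH(S_z)\}\,N\Delta_z .
\]
Then $P\{T\le(4\hat J/\alpha)^{1/2}\}\le C\{\min(k,N)/\tau^2+1/\tau\}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:uni}}

By the probability integral transformation we take $H$ uniform on $[0,1]$, and we
set $r=0$ elsewhere. For $f:\br\to[-1,1]$, a bounded interval $I$ and $h>0$,
define
\[
V_{I,h}f(x)=\int_0^\infty(f1_I)(x+t)e^{-t/h}\,dt,\qquad
\osc(I)=\sup_{[u,u']\subset I}\Big|\int_u^{u'}f\Big| .
\]
The proof has three parts. If the test lacks power, then $V_{I,h}f$ is small for
all $I$ and $h$. This forces the oscillations of $f$ to be small. Small
oscillations, in turn, make the ranks uninformative.

\begin{proposition}\label{prop:power}
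Let $f(x)=r(x/N)$. Suppose that $V=V_{I,\lambda}f$ satisfies
$\|V\|^2\ge C\ell\lambda^{3/2}(|I|+\lambda)^{1/2}$ for some interval $I$ and some
power of two $\lambda\in[1,N]$. Then $\Phi^{\rm S}_\alpha$ has power at least
$1-\alpha$.
\end{proposition}

\begin{lemma}\label{lem:osc}
Let $h_0\le\eta\le1\le h$, where $h_0$ and $h$ are integer powers of two. Let $I$
be the union of consecutive intervals $I_1,\dots,I_m$ of length $h$, with
$mh\le\eta^{-4}$. If $\|V_{I,u}f\|^2\le\eta u^{3/2}|I|^{1/2}$ for all powers of
two $u\in[h_0,h]$, then
\begin{equation}\label{eq:osc}
\sum_{j=1}^m\osc(I_j)^2\le C\eta h\sqrt m .
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:ranks}
Let $\sqrt N\le n\le N$, $f(x)=r(x/(2n))$ and
$1/N\le\eta\le n^{-1/4}\ell^{-C_2}$, where $C_2$ is a sufficiently large
constant. Suppose that \eqref{eq:osc} holds for every power of two $h\in[1,n]$
and every $m$ consecutive intervals of length $h$ with $mh\le\eta^{-4}$. Then
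$K(n)\le C\ell$ for large $N$.
\end{proposition}

The propositions are proved in Section~\ref{sec:props}.

\medskip\noindent{\it Part (i).}
Suppose that the power is less than $1-\alpha$. Let $B$ be a power of two with
$N^{1/5}\ell^{C_1}\le B<2N^{1/5}\ell^{C_1}$. Put $n=N/(2B)$ and
$f(x)=r(x/(2n))$. Dilating the line and the resolution by $B$ multiplies
$\|V\|^2$ by $B^3$. Proposition~\ref{prop:power} therefore gives
\[
\|V_{I,u}f\|^2\le\eta u^{3/2}|I|^{1/2},\qquad\eta=C\ell/B,
\]
for all $I$ and all powers of two $u$ with $1/B\le u\le\min(|I|,n)$. Here
$\eta n^{1/4}\le C\ell^{1-5C_1/4}$. For $C_1$ large, Lemma~\ref{lem:osc} with
$h_0=1/B$ and Proposition~\ref{prop:ranks} yield $K(n)\le C\ell$. By
Lemma~\ref{lem:info}, $n_*\ge cn/\ell\ge cN^{4/5}\ell^{-C_1-1}$. This proves (i).

\medskip\noindent{\it Part (ii).}
We may take $n$ to be an integer. Apply Lemma~\ref{lem:signs} with $J$ equal
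intervals, $J=2\lfloor c_0\sqrt n\rfloor$ and $a=20/\sqrt n$. Give the observation
of rank $i$ the weight $\sigma_j$, where $i/\nu\in A_j$.

With probability at least $7/8$, we have $\nu\ge n/2$ and every order statistic
$Z_{(i)}$ lies within $C/\sqrt n$ of $i/\nu$. Then at most
$J(2C\nu/\sqrt n+1)\le\nu/4$ weights have the wrong sign, if $c_0$ is small.
Hence $\sum\rho_ir(Z_i)\ge a\nu/2\ge6\sqrt\nu$. By Lemma~\ref{lem:oracle} all
these pairs have $n_*\le n$, and Lemma~\ref{lem:signs} gives $N\ge cn^{5/4}$.\qed

\subsection{Proof of Theorem~\ref{thm:multi}}

\noindent{\it Part (i).}
Let $n=N^{1/\gamma_p}\ge\ell^3n_*$ and $\Delta=\sum_z\Delta_z$. The pilot and the
cell containing $Z_0$ determine the pattern in Lemma~\ref{lem:info}. Jensen's
inequality gives $E\pi^2\le E\Delta$, so $E\Delta\ge\ell^2/n$.

Let $D_i\ge0$ be the decrease in $\Delta$ when the $i$th pilot point is deleted.
It is at most the sum of $\Delta_z$ over the cells bounded by a hyperplane of
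that point. Each cell is bounded by at most $2p$ hyperplanes, so
$\sum_iD_i\le2p\Delta$. Also $D_i\le2pg$, where $g$ is the largest $H$-mass of a
slab of the grid, and $P(g>C\ell/n)\le N^{-5}$. The Poincar\'e inequality for
Poisson processes \citep[Chapter~18]{LP} gives
\[
\var\Delta\le E\sum_iD_i^2\le C(\ell/n)E\Delta+CN^{-5}.
\]
With probability tending to one, therefore, $\Delta\ge\ell^2/(2n)$ and the number
of cells is $k\le Cn^p$.

If the cells with $NH(S_z)\ge1$ carry half of $\Delta$, then
$\tau\ge N\Delta/2\ge c\ell^2\sqrt N$, because $\gamma_p\ge2$. Otherwise the
bound $H(S_z)\ge\Delta_z$ and the Cauchy--Schwarz inequality give
$\tau\ge N^2\Delta^2/(4k)$, as in the analysis of Hellinger closeness testing by
\citet{DKW}. In that case
\[
\frac{\tau}{\sqrt{\min(k,N)}}\ge
c\ell^4\max\big(n^{2\gamma_p-2-3p/2},\,n^{3\gamma_p/2-2-p}\big)=c\ell^4 .
\]
Lemma~\ref{lem:chi} completes the proof.

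\medskip\noindent{\it Part (ii).}
We use the following lower bound of \citet{DK}. For two unknown distributions
$P,Q$ on $k$ points and small $\varepsilon$, distinguishing $P=Q$ from
$\sum_j(\sqrt{P_j}-\sqrt{Q_j})^2\ge\varepsilon$ with both errors at most $1/3$
requires
\begin{equation}\label{eq:DK}
c\min\big(k^{2/3}\varepsilon^{-4/3},\,k^{3/4}\varepsilon^{-1}\big)
\end{equation}
observations. We embed this problem among pairs with $n_*\le n$.

Let $J$ be an odd integer nearest to $c_0n/\log n$, with $c_0$ small. Take
$k=J^p$ and $\varepsilon=C_0/n$, with $C_0$ large. Represent
$(j_1,\dots,j_p)\in\{1,\dots,J\}^p$ by the uniform law on the box
$\prod_s[2j_s+1,2j_s+2]$. Let $F$ and $G$ put mass $1/2$ on these boxes, according
to $P$ and $Q$ respectively.

The remaining mass is common to $F$ and $G$ and is shared equally by $p$
\emph{rulers}. To draw from ruler $s$, choose a tick $j$ uniformly from
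$\{1,\dots,J+1\}$, and draw coordinate $s$ uniformly from $[2j,2j+1]$. Draw
coordinate $s+1$ (modulo $p$) uniformly from $[-2,-1]$ if $j$ is even, and from
$[2J+4,2J+5]$ if $j$ is odd. All other coordinates are uniform on $[0,1]$, and
the coordinates are independent given $j$.

In a sample of size $n$, mark as low the $\lfloor n/(8p)\rfloor$ observations
with the smallest coordinate $s+1$, and as high the same number with the largest.
The even ticks of ruler $s$ have total mass $1/(4p)$, as do the odd ticks. By
Poisson tail bounds, with probability tending to one the low marks all belong to
even ticks of this ruler, the high marks all belong to its odd ticks, and every
tick contains a mark. Sorted by coordinate $s$, the marks then form $J+1$
alternating runs.

An observation in box $(j_1,\dots,j_p)$ has exactly $j_s$ runs below it in
coordinate $s$. An observation from a ruler has $0$ or $J+1$ runs below it in
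some coordinate, and there $r=0$. On this event the ranks thus determine
$\rho_i=r(Z_i)$ for every $i$.

If $P$ and $Q$ are $\varepsilon$-separated, then $n\int r^2dH\ge C_0/4$. The
variance of $\sum_ir(Z_i)^2$ is at most its mean, so Lemma~\ref{lem:oracle} gives
$n_*\le n$. A test as in (ii) therefore solves the discrete problem with $O(N)$
observations, and \eqref{eq:DK} gives the claim.\qed

\subsection{Proof of Theorem~\ref{thm:cat}}

\noindent{\it Part (i).}
Let $n=N^{6/7}\ge\ell^{C_1}n_*$, and write $H_a,r_a$ for the values at category
$a$. The difference $W_a^+-W_a^-$ has mean $2nH_ar_a$ and variance $2nH_a$. If
$H_ar_a^2>\ell^2/n$ for some $a$, then \eqref{eq:imb} occurs with probability
tending to one. So assume that
\begin{equation}\label{eq:eps}
\max_aH_ar_a^2\le\varepsilon:=\ell^2/n .
\end{equation}
Again let $\Delta=\sum_z\Delta_z$.

\medskip\noindent{\it Step 1: the oracle's information is bounded by $E\Delta$.}
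Consider an interval of our partition that starts at $x$ and is not a singleton,
so that $x\ge4\ell^4$. For $y$ in this interval and $|w-x/2|\le\ell\sqrt x$, the
binomial probabilities of $w$ with $y+1$ and with $y$ trials have ratio
\[
\frac{y+1}{2(y+1-w)}=1+O(\ell/\sqrt x).
\]
Across the interval they vary by a factor $1+O(1/\ell)$. By Hoeffding's
inequality, $b(\mathcal W_z^c\mid W)\le N^{-5}$ for all $W\in z$. In particular
$\sum_w\beta_z(w)\ge1/3$. Let $\bar\beta_z$ be $\beta_z$ normalized to a
probability. For $W\in z$, the law $b(\cdot\mid W)$ is then a mixture of
$\bar\beta_z$, with weight $1/3$, and a residual law.

Counts $w_a$ drawn independently from $b(\cdot\mid W_a)$ form a sample of size
$n$. Generate them together with $Z_0\sim H$ as follows. Select each $a\ne Z_0$
with probability $1/3$. Draw $w_a$ from $\bar\beta_z$, for the bin $z$ of $a$, if
$a$ is selected, and from the residual law otherwise. Draw $w_{Z_0}$ from
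$b(\cdot\mid W_{Z_0})$. Let $S$ consist of $Z_0$ and the selected categories. The
law of $(Z_0,S)$ has density $3I\{Z_0\in S\}$ with respect to the law under which
every category is selected with probability $1/3$, independently of $Z_0$.

Now reveal $(W_a)_a$, the set $S$, the bin $z$ of $Z_0$, the count $w=w_{Z_0}$,
the counts $(w_a)_{a\notin S}$, and for each bin the unordered list of counts of
its categories in $S\setminus\{Z_0\}$. Up to a random ordering, these determine
the pattern and labels in Lemma~\ref{lem:info}. Given $(W_a)_a$ and $S$, the law
of the last two items depends on $Z_0$ only through $z$. The posterior of $Z_0$
is therefore proportional to $H_ab(w\mid W_a)$ on $S_z$. By Jensen's inequality,
\[
E\pi^2\le3E\sum_z\sum_w
\frac{\{\sum_{a\in S_z}H_ar_ab(w\mid W_a)\}^2}{\sum_{a\in S_z}H_ab(w\mid W_a)}
\le6E\Delta+3N^{-5},
\]
where the classes now have the law used by the test. For the last step, bound the
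denominator below by $\beta_z(w)H(S_z)$ when $w\in\mathcal W_z$, and use
$|r_a|\le1$ otherwise. Lemma~\ref{lem:info} gives
\begin{equation}\label{eq:meanD}
E\Delta\ge c\ell^{C_1}/n .
\end{equation}

\medskip\noindent{\it Step 2: deterministic denominators.}
By Poisson tail bounds and \eqref{eq:eps}, with probability at least $1-N^{-5}$
we have $\sum_a|W_a|\le4n$ and, for every $a$,
\begin{equation}\label{eq:reg}
nH_a\le|W_a|+C\ell,\qquad|W_a|\le4nH_a+C\ell,\qquad
|W_a^+-W_a^-|\lelog\sqrt{|W_a|+1}.
\end{equation}
For categories with $nH_a\le1$ the failure probability is at most $nH_aN^{-10}$,
so the union bound applies to infinitely many categories.

Let $\kappa_z=(\max_{W\in z}|W|+C\ell)/n$ and $S_z'=\{a\in S_z:H_a\le\kappa_z\}$.
Under \eqref{eq:reg}, $S_z'=S_z$. Put $B_z=EH(S'_z)+\ell\kappa_z$. The variable
$H(S_z')$ is a sum of independent terms in $[0,\kappa_z]$. By Bernstein's
inequality, with probability at least $1-N^{-5}$,
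\begin{equation}\label{eq:bern}
cH(S_z')\le B_z\le C\{H(S_z')+\ell\kappa_z\}
\end{equation}
for all the $O(n^2)$ bins that meet $\{|W|\le4n\}$. Let $\cE$ be the event that
all these bounds hold.

Call a bin \emph{light} if $n\kappa_z\le C'\ell$, with $C'$ large. There are
$O(\ell^2)$ light bins. On $\cE$, every other nonempty class has
$H(S_z)\ge c\kappa_z\ge1/n$. Hence the classes with $H(S_z)<1/n$ contribute
$O(\ell^2/n)$ to $\Delta$, and all other classes satisfy $B_z\lelog H(S_z)$.
Define
\[
\tilde\Delta=\sum_zB_z^{-1}\Big|\sum_{a\in S_z'}H_ar_a\psi(a)\Big|_2^2 .
\]
On $\cE$ we have $\tilde\Delta\le C\Delta$ and $\Delta\lelog\tilde\Delta+1/n$.
Since $\Delta\le1$, \eqref{eq:meanD} gives $E\tilde\Delta\ge\ell^{C_1-C}/n$ for
$C_1$ large.

\medskip\noindent{\it Step 3: concentration.}
Write $\tilde\Delta=|\sum_a\xi_a|_2^2$ in the direct sum of the score spaces.
Here $\xi_a$ is $H_ar_a\psi(a)/\sqrt{B_z}$, placed in block $z$, if $a\in S_z'$,
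and is zero if $a$ lies in no $S_z'$. The $\xi_a$ are independent, and
$|\xi_a|_2^2\le\varepsilon$. The operator $\sum_aE\xi_a\xi_a^\intercal$ is block
diagonal, and block $z$ has trace at most $\varepsilon EH(S_z')/B_z\le\varepsilon$.
So the covariance $\Sigma$ of $\sum_a\xi_a$ has operator norm at most
$\varepsilon$.

With $\mu=\sum_aE\xi_a$ and $\bar\xi_a=\xi_a-E\xi_a$, we have
\[
\tilde\Delta=|\mu|_2^2+2\sum_a\mu^\intercal\bar\xi_a+\sum_a|\bar\xi_a|_2^2
+\sum_{a\ne a'}\bar\xi_a^\intercal\bar\xi_{a'} .
\]
The three random terms have variances at most $4\varepsilon|\mu|_2^2$,
$4\varepsilon\operatorname{tr}\Sigma$ and $2\varepsilon\operatorname{tr}\Sigma$.
Thus $\var\tilde\Delta\le C\varepsilon E\tilde\Delta$, and
$\tilde\Delta\ge E\tilde\Delta/2$ with probability tending to one. On this event
and $\cE$, the classes with $H(S_z)\ge1/n$ give
\[
\tau\ge\ell^{C_1-C}N/n=\ell^{C_1-C}n^{1/6}.
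\]

It remains to count the nonempty classes on $\cE$. At most $4n^{1/3}$ categories
have $|W_a|>n^{2/3}$. The range $[0,n^{2/3}]$ meets $\lelog n^{1/3}$ intervals of
the partition. By \eqref{eq:reg}, each interval for $W_a^-$ is compatible with
$\lelog1$ intervals for $W_a^+$. Hence $k\lelog n^{1/3}$, and
Lemma~\ref{lem:chi} proves (i) for $C_1$ large.

\medskip\noindent{\it Part (ii).}
Apply Lemma~\ref{lem:signs} to $J=2\lfloor c_0(n/\log n)^{1/3}\rfloor$ categories,
with $H_j$ proportional to $J+j$ and $a=20/\sqrt n$. Consecutive pooled counts
differ in mean by at least $n/(2J^2)$, and each has variance at most $2n/J$. For
small $c_0$, the order of the counts identifies all categories with probability
tending to one. Lemma~\ref{lem:oracle} with weights $\sigma_j$ gives $n_*\le n$,
and Lemma~\ref{lem:signs} gives $N\ge cn\sqrt J$.\qed

\subsection{Proof of Propositions~\ref{prop:power} and~\ref{prop:ranks}}
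\label{sec:props}

\subsubsection{Proof of Proposition~\ref{prop:power}}

The matrix of the quadratic form $T(a,b,\lambda)$ has zero diagonal, squared
Frobenius norm at most $v\lambda$, and operator norm at most $\lambda$. Under
$H_0$, the Hanson--Wright inequality \citep{RV} gives
$P\{T(a,b,\lambda)>C(\sqrt{v\lambda x}+\lambda x)\mid\nu\}\le2e^{-x}$. A union
bound and $E\nu^2\le2N^2$ show that $c_\alpha\le C\ell$.

Rescale the pooled sample to a Poisson process of rate one on $[0,N]$. We may
assume that $I\subset[0,N]$. Let $T$ be the statistic of the window formed by the
points in $I$. If $\zeta$ is Poisson with mean $t$, then
$Eq^\zeta=e^{-t/\lambda}$. Consequently
\[
ET=\iint_{x<y,\ x,y\in I}f(x)f(y)e^{-(y-x)/\lambda}\,dx\,dy=\|V\|^2/\lambda .
\]

Read the points of $I$ from left to right. Let $R(x)$ start at zero and change to
$qR+L$ at a point with label $L$. Then $|R|\le\lambda$, and that point adds $LR$
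to $T$, where $R$ is the value just before it. The martingale of conditional
means of $R(x)$ jumps by $(L-R/\lambda)e^{-(x-u)/\lambda}$ at a point $u<x$. Hence
$\var R(x)\le2\lambda$. Also
\[
ER(x)=\int_{u<x}(f1_I)(u)e^{-(x-u)/\lambda}\,du,
\]
and the right side has the same $L^2$ norm as $V$.

The conditional mean of $T$, given the process up to $x$, is the part of $T$
accumulated so far, plus $R(x)V(x)$, plus a continuous deterministic function.
This martingale has finite variation, and its jumps are $LR+(L-R/\lambda)V(x)$.
Therefore
\[
\var T\le\int_I\{2ER(x)^2+8V(x)^2\}\,dx\le10\lambda ET+4\lambda|I| .
\]
By assumption, $ET\ge C\ell\{\lambda(|I|+\lambda)\}^{1/2}$ with a large constant.
Chebyshev's inequality for $T$ and Markov's inequality for the number of points
in $I$ finish the proof.\qed

\subsubsection{Proof of Proposition~\ref{prop:ranks}}

\noindent{\it Step 1: anchors.}
Let $U_0=0$ and let $U_1<U_2<\cdots$ be a Poisson process of rate one. Declare
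each index $i\ge1$ \emph{real} or \emph{virtual} by a fair coin. A real index
carries a label with mean $f(U_i)$. The real points in $[0,2n]$ form a sample of
size $n$.

Let $\nu'$ count all points in $[0,2n]$, and let $M$ be the power of two in
$[4n,8n)$. Conditioning on the coins and on $\nu'$ can only increase the expected
divergence. Conditioning on $\nu'$ adds at most its entropy, which is $O(\ell)$.
The labels beyond index $M$ add at most $E(\nu'-M)_+\le1$. It therefore suffices
to bound by a constant the expected divergence, given the coins, of the labels
with $i\le M$ from fair signs. Below, sums over $i$ run over real indices $i\le M$.

Let $k=\lceil C_0\ell\rceil$ with $C_0$ large. Define \emph{anchors} by $i_0=0$
and by letting $i_j$ be the first virtual index that is at least $i_{j-1}+k$.
Stop at the first anchor beyond $M$. Except with probability $N^{-20}$,
consecutive anchors differ by at most $2k$. The divergence is always at most $M$,
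so we may fix coins with this property.

Let $\cF_t$ be generated by the positions of the anchors with index at most $t$.
Let $\cE_0$ be the event that
\[
|U_{a'}-U_a-(a'-a)|\le\tfrac12\sqrt{k(a'-a)}\quad\text{for all anchors }a<a' .
\]
Gamma tail bounds give $P(\cE_0^c)\le N^{-20}$. Put
$\cE=\cE_0\cap\{\max_tP(\cE_0^c\mid\cF_t)\le N^{-10}\}$. By Doob's inequality,
$P(\cE^c)\le2N^{-10}$. On $\cE_0$, each \emph{cell} $Q$ between the positions of
consecutive anchors has length between $k/2$ and $3k$.

\medskip\noindent{\it Step 2: the second moment.}
Given the anchor positions, the cells are independent. For a nonempty set $A$ of
real indices at most $M$ in one cell, let $\theta_A$ be the conditional mean of
$\prod_{i\in A}L_i$. Write $\theta_i=\theta_{\{i\}}$. If the cell $Q$ has length
$y$ and $j$ interior points, then
\[
\theta_A=\frac{j!}{y^j}\int_{u_1<\dots<u_j\text{ in }Q}\ \prod_{i\in A}f(u_i)\,du,
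\]
with indices counted within the cell. Integrate first over the variables in $A$.
A maximal run of $t$ consecutive indices gives $(\int_{Q'}f)^t/t!$ for some
interval $Q'\subset Q$. The other variables fill a volume $y^{j-|A|}/(j-|A|)!$.
Hence, on $\cE_0$,
\begin{equation}\label{eq:theta}
|\theta_A|\le\{j\osc(Q)/y\}^{|A|}\le\{4\osc(Q)\}^{|A|}.
\end{equation}
By \eqref{eq:osc} with $h$ of order $k$, we have $\max_Q\osc(Q)^2\lelog\eta$ and
$\sum_Q\osc(Q)^2\lelog\eta\sqrt M$. A cell has at most $(2k)^t$ sets $A$ of size
$t$. Thus, on $\cE_0$,
\begin{equation}\label{eq:high}
\sum_{|A|\ge2}\theta_A^2\lelog\sum_Q\osc(Q)^4\lelog\eta^2\sqrt M .
\end{equation}

Let primes denote an independent copy of the anchor positions. The likelihood
ratio of the labels given $\cE$, with respect to fair signs, has second moment
\[
P(\cE)^{-2}E\Big\{1_{\cE}1_{\cE'}\prod_Q
\Big(1+\sum_{A\text{ in }Q}\theta_A\theta'_A\Big)\Big\}.
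\]
Each factor is an inner product of two densities, so it is nonnegative. The
divergence given $\cE$ is at most the logarithm of this second moment. By
convexity, removing the conditioning adds at most $MP(\cE^c)$. In view of
$1+x\le e^x$ and \eqref{eq:high}, it remains to prove that
\begin{equation}\label{eq:goal}
E\Big\{1_{\cE}1_{\cE'}\exp\Big(\sum_i\theta_i\theta_i'\Big)\Big\}\le C .
\end{equation}

\medskip\noindent{\it Step 3: decomposition by scale.}
Put $\mu_{i,1}=\theta_i$, and $\mu_{i,s}=E\{f(U_i)\mid\cF_{i-s}\}$ for
$s=2,4,\dots,M$. Let $D_{i,s}=\mu_{i,s}-\mu_{i,2s}$ for $s<M$, and let
$D_{i,M}=\mu_{i,M}=Ef(U_i)$. Then $\theta_i=\sum_sD_{i,s}$. For $s<M$, the
variable $D_{i,s}$ is $\cF_{i+2k}$-measurable, has mean zero given $\cF_{i-2s}$,
and vanishes if $s>i$.

Let $x_i$ be the position of the last anchor before $i$. Take any anchor $a<i$
and put $t=i-a$. Given $\cF_a$, the increment $U_i-U_a$ has the Gamma$(t)$
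density. This density is unimodal and at most $t^{-1/2}$, and it has mass at most
$N^{-20}$ outside $t\pm2k\sqrt t$. Its restriction to that range is a mixture of
indicators of intervals, with total weight at most $t^{-1/2}$. On $\cE_0$ we have
$|U_a+t-x_i|\le3k\sqrt t$, and so
\begin{equation}\label{eq:gamma}
|E\{f(U_i)\mid\cF_a\}|\le
t^{-1/2}\osc\big([x_i-5k\sqrt t,\ x_i+5k\sqrt t]\big)+N^{-20}.
\end{equation}

Let $w_s$ be the least power of two above $10k^{3/2}\sqrt s$. For $s\le i$, the
lags $t$ that occur in $D_{i,s}$ lie in $[s,4ks]$. By \eqref{eq:gamma}, and by
\eqref{eq:theta} when $s=1$,
\begin{equation}\label{eq:D}
|D_{i,s}|\le Cs^{-1/2}\osc([x_i-w_s,\ x_i+w_s])+2N^{-20},\qquad s<M .
\end{equation}
On $\cE_0$, an interval of length $w_s$ contains $x_i$ for at most $Cw_s$ indices.
The points $x_i$ of $v$ consecutive indices lie in an interval of length $2v+4k$.
Apply \eqref{eq:osc} with $h=w_s$ and $m\le C(1+v/w_s)$; the conditions $h\le n$
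and $mh\le\eta^{-4}$ hold for $v\le3M$ and large $N$. For every block $\mathcal B$
of $v\in[s,3M]$ consecutive indices we obtain, on $\cE_0$,
\begin{equation}\label{eq:energy}
\sum_{i\in\mathcal B}D_{i,s}^2\lelog
\frac{w_s}{s}\,\eta w_s\Big(1+\frac v{w_s}\Big)^{1/2}
\lelog\eta\,v^{1/2}s^{-1/4}.
\end{equation}
For $s\le i<2s$, \eqref{eq:gamma} with $a=0$ bounds $|Ef(U_i)|$ by the right side
of \eqref{eq:D}. Summing over these ranges gives
$\sum_iD_{i,M}^2\lelog\sum_s\eta s^{1/4}\lelog\eta M^{1/4}$. So
\eqref{eq:energy} also holds for $s=M$.

\medskip\noindent{\it Step 4: martingale bounds.}
Write $\sum_i\theta_i\theta_i'=\sum_{s,s'}S_{s,s'}$, where
$S_{s,s'}=\sum_iD_{i,s}D'_{i,s'}$. The term $S_{M,M}$ is deterministic and is
$\lelog\eta M^{1/4}$. By symmetry it remains to treat $s\le s'$ with $s<M$.

Condition on the second copy and suppose that $\cE'$ holds. Cut the indices into
consecutive blocks $\mathcal B_j$ of length $2s+2k$, and put
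$X_j=\sum_{i\in\mathcal B_j}D_{i,s}D'_{i,s'}$. By Step~3, the $X_j$ with $j$ even
form a martingale difference sequence along a subsequence of $(\cF_t)$, and so do
those with $j$ odd. The Cauchy--Schwarz inequality and \eqref{eq:energy} give
$|X_j|\le b_j$ on $\cE_0$, where
\[
b_j^2=C\ell^C\eta s^{1/4}\sum_{i\in\mathcal B_j}(D'_{i,s'})^2 .
\]
Applying \eqref{eq:energy} to the second copy with $v=M$, we get
\begin{equation}\label{eq:key}
\sum_jb_j^2\lelog\eta s^{1/4}\cdot\eta M^{1/2}(s')^{-1/4}\le\eta^2\sqrt M .
\end{equation}

Let $\bar X_j=X_jI\{|X_j|\le b_j\}$. Since $|X_j|\le4M$ always, on $\cE$ we have
$\bar X_j=X_j$, and the conditional mean of $\bar X_j$ given the past is at most
$4MN^{-10}$ in modulus. Hoeffding's lemma, applied successively to the centered
$\bar X_j$, gives for either parity and every $u>0$
\[
E\Big\{1_{\cE}\exp\Big(u\sum_jX_j\Big)\Big\}\le
\exp\Big(\frac{u^2}2\sum_jb_j^2+4uM^2N^{-10}\Big).
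\]
There are $O(\ell^2)$ choices of $s$, $s'$ and parity. H\"older's inequality and
\eqref{eq:key} bound the left side of \eqref{eq:goal} by
\[
\exp\big\{C\ell^C\big(\eta M^{1/4}+\eta^2\sqrt M+N^{-1}\big)\big\}.
\]
Since $\eta M^{1/4}\le2\ell^{-C_2}$, this is bounded when $C_2$ is large.\qed

\section{Proof of technical lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
Extract $\lfloor n/n_*\rfloor$ independent samples of size $n_*$ and apply the
oracle's test to each. The decisions are randomized functions of the pattern and
labels. Each has divergence at least $\frac12\log3>\frac12$. Data processing gives
the lower bound.

A sign with mean $x$ has divergence at most $x^2$ from a fair sign. By the chain
rule and Jensen's inequality,
\[
K(n)\le E\sum_{i\le\nu}\{E(L_i\mid\Pi,L_j,\ j<i)\}^2
\le E\sum_{i\le\nu}\{E(L_i\mid\Pi,L_j,\ j\ne i)\}^2 .
\]
The last expression equals $nE\pi^2$, by exchangeability and the identity
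$mP(\nu=m)=nP(\nu=m-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Reject if $\sum\rho_iL_i>2(\sum\rho_i^2)^{1/2}$. Given the pooled observations,
the left side has variance at most $\sum\rho_i^2$. By Chebyshev's inequality the
level is at most $1/4$ and the power is at least $(7/8)(15/16)>3/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
This is the random sign argument of Ingster; see \citet{IS}. Note that
$\int r_\sigma dH=0$ and $|r_\sigma|\le1$. The likelihood ratio with respect to
$(H,H)$ is $\prod_i\{1+L_ir_\sigma(Z_i)\}$. Its average over $\sigma$ has second
moment
\[
E\exp\Big(N\int r_\sigma r_{\sigma'}\,dH\Big)\le\cosh(4Na^2/J)^{J/2}
\le\exp(4N^2a^4/J).
\]
The test forces a total variation distance of at least $1/2$, and hence a second
moment of at least $2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
The summands $T_z$ of \eqref{eq:T} are independent. Let $u_z$ be the mean of
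$L\psi(Z)$ given $Z\in S_z$, so that $|u_z|_2^2=\Delta_z/H(S_z)\le1$. Given
$N_z=m\ge2$, the variable $T_z$ has mean $(m-1)|u_z|_2^2$ and variance at most
$2+4(m-1)|u_z|_2^2$.

If $N_z$ is Poisson with mean $x$, then $(N_z-1)_+$ has mean
$x-1+e^{-x}\ge\min(x,x^2)/3$ and variance at most $\min(x,x^2)$. Hence
$ET\ge\tau/12$ and $\var T\le C(E\hat J+ET)$. Since $E\hat J\le\min(k,N)$, the
claim follows from Chebyshev's inequality for $T$ and Markov's inequality for
$\hat J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
Write $V_u=V_{I,u}f$, $y=mh$ and $\|V\|_*^2=\sum_j\sup_{I_j}|V|^2$. On $I$ we have
$f=V_h/h-V_h'$ almost everywhere, so $\osc(I_j)\le3\sup_{I_j}|V_h|$. It suffices
to show that $\|V_h\|_*^2\le C\eta\sqrt{hy}$.

Convolving the two exponential kernels gives
\[
V_u(x)-V_{u/2}(x)=\frac1u\int_0^\infty V_{u/2}(x+t)e^{-t/u}\,dt .
\]
By Jensen's inequality the square of this difference is at most
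$u^{-1}\int_0^\infty V_{u/2}(x+t)^2e^{-t/u}dt$. Take the supremum over $x\in I_j$
and sum over $j$. For $h_0<u\le h$ the exponential weights sum to at most $3$, so
\[
\|V_u-V_{u/2}\|_*^2\le3\|V_{u/2}\|^2/u\le3\eta\sqrt{uy}.
\]
Summing the square roots over powers of two gives
$\|V_h-V_{h_0}\|_*^2\le C\eta\sqrt{hy}$.

Finally, $|V_{h_0}|\le1$ and $|V_{h_0}'|\le2$. If $v_j=\sup_{I_j}|V_{h_0}|$, then
$|V_{h_0}|\ge v_j/2$ on a subinterval of $I_j$ of length $v_j/4$. Thus
$\sum_jv_j^3\le16\|V_{h_0}\|^2\le16\eta^{5/2}y^{1/2}$. By H\"older's inequality and
$m\le y\le\eta^{-4}$,
\[
\|V_{h_0}\|_*^2\le m^{1/3}\Big(\sum_jv_j^3\Big)^{2/3}
\le C\eta^{5/3}y^{2/3}\le C\eta\sqrt y .\qedhere
\]
\end{proof}

\end{document}
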